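\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\def\mcC{\mathcal{C}}
\def\mcD{\mathcal{D}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcW{\mathcal{W}}
\def\msG{\mathscr{G}}
\def\USC{\mathcal{USC}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\mean}{mean}
\numberwithin{equation}{section}

\begin{document}
\title[Unconstrained Sierpinski carpets in all dimensions]{Dirichlet forms on unconstrained Sierpinski carpets in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
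\maketitle

\begin{abstract}
An unconstrained Sierpinski carpet in $\R^d$, $d\geq2$, carries a symmetric self-similar Dirichlet form if and only if its cubes are connected through intersections of dimension at least $d-2$. Sub-Gaussian heat kernel estimates hold if and only if the same is true around every point. We also construct regular self-similar $p$-energies for all $1<p<\infty$, and show that the planar theory fails under every proper subgroup of the symmetries of the square.
\end{abstract}

\section{Introduction}\label{sec1}
This paper concerns the existence of self-similar Dirichlet forms on unconstrained Sierpinski carpets ($\USC$) in $\R^d$. Such a carpet $K$ is generated by $N$ non-overlapping cubes of side $1/k$, placed symmetrically in the unit cube and covering its boundary; see Definition \ref{def21}. The inner cubes need not lie on a grid. Two cubes can therefore meet in a box of any dimension between $0$ and $d-1$, possibly with irrational side lengths. We write $d_H=\log N/\log k$, and $\mu$ for the normalized Hausdorff measure on $K$.\vspace{0.2cm}

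Diffusions on carpets go back to Barlow and Bass, who treated the plane in \cite{BB1} and generalized Sierpinski carpets in $\R^d$ in \cite{BB3}. Their processes satisfy the sub-Gaussian heat kernel estimate
\begin{equation}\label{HK}
c_1t^{-d_H/\beta}e^{-c_2(|x-y|^\beta/t)^{1/(\beta-1)}}\leq p_t(x,y)\leq c_3t^{-d_H/\beta}e^{-c_4(|x-y|^\beta/t)^{1/(\beta-1)}}
\end{equation}
for $0<t\leq1$. Kusuoka and Zhou \cite{KZ} gave a construction by Dirichlet forms, and uniqueness was proved in \cite{BBKT}. For $p$-energies see Shimizu \cite{Sh}, Kigami \cite{Ki}, and Murugan and Shimizu \cite{MS}. Very recently Murugan \cite{Mu} constructed them on all generalized Sierpinski carpets for all $1<p<\infty$. Generalized Sierpinski carpets lie on the grid and satisfy a non-diagonality condition.

Cao and Qiu \cite{CQ1} removed both restrictions for $d=p=2$: every planar $\USC$ carries a symmetric self-similar Dirichlet form. See also \cite{CQ4,CQW}. In \cite{CQ3} they obtained such a form, together with \eqref{HK}, for $d=3$, provided that the union of the cubes has no local cut-point. The planar proof uses $d_H-\beta<0$, and the proof for $d=3$ uses $d_H-\beta<1$. We will see that $d_H-\beta>d-3$, so neither is available for $d\geq4$, a case left open in \cite{CQ3}. Obstructions are also known: a carpet-like set with unequal ratios may have no standard self-similar energy \cite{CQ2}, and conductive homogeneity may hold for some $p$ and fail for others \cite{CC}.\vspace{0.2cm}

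Our aim is to settle the existence problem in every dimension. For $a\in\R$, call two of the $N$ cubes \emph{$a$-adjacent} if their intersection is non-empty and has dimension greater than $a$. Consider the following conditions.\vspace{0.1cm}

\textbf{(C$_a$)}. \emph{The $N$ cubes form a connected graph under $a$-adjacency.}

\textbf{(L$_a$)}. \emph{For each point $x$, the cubes containing $x$ form a connected graph under $a$-adjacency.}

\begin{thm}\label{thm1}
Let $K$ be a $\USC$ in $\R^d$, $d\geq2$.

(a). There is a strongly local, regular, irreducible, symmetric, self-similar Dirichlet form on $L^2(K,\mu)$ if and only if \textbf{(C$_{d-3}$)} holds.

(b). If \textbf{(L$_{d-3}$)} holds, the form can be chosen to satisfy \eqref{HK}, with $d-3<d_H-\beta<d-2$. If \textbf{(L$_{d-3}$)} fails, no strongly local regular Dirichlet form on $L^2(K,\mu)$ satisfies \eqref{HK}, for any $\beta$.
\end{thm}

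The terms are explained in Definition \ref{def51}. For $d=2$ both conditions always hold, and (a) is the theorem of \cite{CQ1}. For $d=3$, \textbf{(L$_0$)} is the hypothesis of \cite{CQ3}. It is thus necessary for \eqref{HK}, but not for the existence of a form.

The construction works for every $1<p<\infty$. Let $\alpha=\alpha_p$ be the growth exponent of the $p$-conductance between opposite faces (Definition \ref{def31}). It satisfies $d-1-p<\alpha<d-p$.

\begin{thm}\label{thm2}
Let $K$ be a $\USC$ in $\R^d$, let $1<p<\infty$, and assume \textbf{(C$_\alpha$)}. Then $K$ carries a strongly local, regular, symmetric, self-similar $p$-energy with renormalization factor $k^\alpha$, which satisfies a global Poincar\'e inequality and the capacity upper bound. It satisfies the Poincar\'e inequality on balls if and only if \textbf{(L$_\alpha$)} holds.
\end{thm}

The full statement is Theorem \ref{thm52}. The hypothesis holds whenever the cubes are connected through intersections of codimension at most $p$, and for integer $p$ it means exactly this. Our last result shows that the symmetry assumed in \cite{CQ1} cannot be weakened, not even to invariance under all rotations of the square.

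\begin{thm}\label{thm3}
Let $G$ be a proper subgroup of the symmetry group of the square. There is a $G$-invariant planar carpet, with all squares on the grid and satisfying every other requirement of Definition \ref{def21}, on which no strongly local regular Dirichlet form satisfies \eqref{HK}, and no strongly local regular self-similar Dirichlet form has a spectral gap.
\end{thm}

The frame of the proof comes from \cite{KZ,CQ1}: we compare Poincar\'e constants, take a $\Gamma$-limit, and average. The functions with linear boundary values in Subsection \ref{sec42} are a version of the building bricks of \cite{CQ1}, which rest on an idea of Hino and Kumagai \cite{HKu}. Two further ingredients are needed. The first is a Poincar\'e inequality with no restriction on $d_H-\beta$. The minimizing flow between opposite faces crosses $2^n$ solid plates at level $n$, and averaging over them gains a factor $2^{-n}$ in every dimension. The closest argument is Murugan's \cite{Mu}, which also compares volume averages with the source measure of the minimizing flow, through cell cutoffs and a running maximum over scales. It relies on the grid and on flows that turn between adjacent faces, and we use neither. Chaining flows by reflection goes back to \cite{BB2}. The second ingredient is the treatment of intersections of dimension at most $\alpha$. We show that deleting them changes neither $\alpha$ nor the density of continuous functions. For \eqref{HK} we invoke Eriksson-Bique's solution of the resistance conjecture \cite{EB}.

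Some questions remain. As in \cite{CQ3}, the faces of the unit cube are part of $K$, so sets such as the Menger sponge, which \cite{Mu} covers, are not treated here. We prove the necessity of \textbf{(C$_\alpha$)} only for $p=2$.\vspace{0.2cm}

Section \ref{sec2} describes the geometry. In Section \ref{sec3} we formulate a condition \textbf{(B)} and construct a limit form from it. Section \ref{sec4}, the core of the paper, verifies \textbf{(B)}. Self-similar forms are built in Section \ref{sec5}. Section \ref{sec6} proves the necessity statements of Theorem \ref{thm1}, and Section \ref{sec7} proves Theorem \ref{thm3}.

We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of levels, positions and functions, and $A\asymp B$ if also $B\lesssim A$. We put $q=p/(p-1)$, and $l(A)$ denotes the real functions on a set $A$.

\section{Geometry of the carpets}\label{sec2}
Let $\square=[0,1]^d$, let $e_1,\dots,e_d$ be the standard basis, and let $\Gamma_s$ be the reflection $x_s\mapsto1-x_s$. A \emph{box} is a product of $d$ compact intervals, some of which may be points.

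\begin{definition}\label{def21}
Let $d\geq2$, $k\geq3$, $N<k^d$, and $\Psi_i(x)=x/k+c_i$ for $1\leq i\leq N$. Write $\square_i=\Psi_i\square$, and assume the following.

\noindent\emph{(Non-overlapping).} The cubes $\square_i$ have disjoint interiors.

\noindent\emph{(Connectivity).} $\bigcup_i\square_i$ is connected.

\noindent\emph{(Faces included).} $\partial\square\subset\bigcup_i\square_i\subset\square$.

\noindent\emph{(Symmetry).} The cubes are permuted by a group $\msG$ of isometries of $\square$ which contains $\Gamma_1,\dots,\Gamma_d$ and is transitive on the coordinate directions.

The non-empty compact set $K=\bigcup_i\Psi_iK$ is called a $\USC$ in $\R^d$.
\end{definition}

\noindent\textbf{Remark.} A union of non-overlapping translates of a cube determines the translates: its lexicographically least point is a corner of one of them, and one proceeds by induction. So the definition includes those of \cite{CQ1,CQ3}. By connectivity, \textbf{(L$_a$)} implies \textbf{(C$_a$)}. By the open set condition, $\mu$ is the self-similar measure with equal weights, $\mu(B(x,\rho))\asymp\rho^{d_H}$ for $x\in K$ and $\rho\leq1$, and cells of the same level overlap in null sets.

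\begin{definition}\label{def22}
Let $W_n=\{1,\dots,N\}^n$ and $W_*=\bigcup_{n\geq0}W_n$. For $w\in W_n$ put $\Psi_w=\Psi_{w_1}\circ\cdots\circ\Psi_{w_n}$, and call $\square_w=\Psi_w\square$ an \emph{$n$-cube} and $K_w=\Psi_wK$ an \emph{$n$-cell}. Concatenation is written $wv$ for words and $A\cdot B$ for sets of words.

(a). For $\iota=0,1$, let $W^\iota_{n,s}$ be the set of $w\in W_n$ such that $\square_w$ meets $\{x_s=\iota\}$. The union of these $2d$ sets is $\partial W_n$.

(b). Words $w,w'\in W_n$ are \emph{aligned in direction $s$} if $\square_{w'}=\square_w\pm k^{-n}e_s$.
\end{definition}

The cubes meeting a face tile it. By looking at generic lines parallel to the axes, we see that this is the grid tiling. Hence $\partial W_n$ consists of all cubes of the $k^{-n}$-grid of $\square$ that meet $\partial\square$. We record three elementary facts.\vspace{0.1cm}

\textbf{(A1)}. $\partial\square\subset K$, so two $n$-cells meet if and only if their cubes do. Two cubes of $\partial W_n$ at distance at most $Lk^{-n}$ are joined within $\partial W_n$ by at most $C(L+1)$ aligned steps.

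\textbf{(A2)}. Each of the $2^n$ sets $W^{\iota_1}_{1,s}\cdots W^{\iota_n}_{1,s}$ tiles a slab $\square\cap\{t\leq x_s\leq t+k^{-n}\}$ by grid cubes. We call them the \emph{plates} of direction $s$. Cutting up the plates of another direction gives $(2k^{d-2})^n$ disjoint \emph{rows} of direction $s$. A row is a chain of $k^n$ cubes from $W^0_{n,s}$ to $W^1_{n,s}$, with consecutive cubes aligned in direction $s$.

\textbf{(A3)}. For $S\subset\square$ let $\zeta_{S,l}(x)=\big((2-k^l\dist(x,S)/d)\vee0\big)\wedge1$, with $\zeta_{\emptyset,l}=0$. This function is $k^l$-Lipschitz and equals $1$ on each $l$-cube that meets $S$. If $S$ is a finite union of boxes of dimension at most $b$, its support meets at most $C_Sk^{bl}$ of the $l$-cubes.

\begin{definition}\label{def23}
Fix $a<d-1$ such that \textbf{(C$_a$)} holds, and let $j$ be the least non-negative integer greater than $a$. For distinct $w,w'\in W_n$ write $w=\tau iv$ and $w'=\tau i'v'$ with letters $i\neq i'$. We put $w\sim w'$ if $\square_w\cap\square_{w'}\neq\emptyset$ and $\square_i,\square_{i'}$ are $a$-adjacent. For $a<0$ this is the \emph{full graph}, in which all touching cubes are joined.

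Let $\ell/k$ be the shortest positive side length of the boxes $\square_i\cap\square_{i'}$, $i\neq i'$. An edge $w\sim w'$ is \emph{wide} if $\square_w\cap\square_{w'}$ contains a $j$-dimensional axis-parallel cube of side $\ell k^{-n}/3$.
\end{definition}

These graphs are $\msG$-invariant, have bounded degree, and are connected by induction on $n$. Aligned pairs are wide edges, and $w\cdot W_n$ is a copy of $W_n$. For distinct $w,w'\in W_m$, we have $wv\sim w'v'$ exactly when $w\sim w'$ and the two small cubes touch. In that case $v,v'\in\partial W_n$.

\begin{lemma}\label{lemma24}
(a). If $i\sim i'$, $x\in\square_i\cap\square_{i'}$ and $n\geq1$, then there is a wide edge $iv\sim i'v'$ of $W_n$ whose cubes are within distance $\sqrt d\,k^{-n}$ of $x$.

(b). The ends of any edge are joined by a path of wide edges of bounded length.

(c). Under \textbf{(L$_a$)}, two $n$-cubes at distance at most $Lk^{-n}$ are joined by a path whose length is bounded in terms of $L$.
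\end{lemma}
\begin{proof}
(a). The box $\square_i\cap\square_{i'}$ contains a $j$-dimensional cube of side $\ell k^{-n}$ containing $x$. The $k^{-n}$-grids of $\square_i$ and $\square_{i'}$ cut each of its sides into at most three pieces. The product of the longest pieces lies in one boundary cube of each grid.

(b). Remove the common prefix, apply (a) at a common point of the two cubes, and use \textbf{(A1)} inside $\square_i$ and $\square_{i'}$.

(c). Remove the common prefix, so that $w,w'\in W_n$ begin with $i\neq i'$. If the cubes share a point $x$, take a path from $i$ to $i'$ of $1$-cubes containing $x$. Choosing in each an $n$-cube containing $x$ gives the required path.

In general, fix $l$ with $k^l>L$. Bounded values of $n$ are covered by connectivity. For large $n$ the cubes $\square_i,\square_{i'}$ must meet. Arguing coordinate by coordinate, we find $x\in\square_i\cap\square_{i'}$ within $Lk^{-n}$ of both $\square_w$ and $\square_{w'}$. The prefixes of $w,w'$ of length $n-l$ then lie in $i\cdot\partial W_{n-l-1}$ and $i'\cdot\partial W_{n-l-1}$. By \textbf{(A1)} and the first case they are joined by a bounded path, which lifts to a bounded path in $W_n$.
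\end{proof}

\section{Poincar\'e constants and a limit form}\label{sec3}
Fix $1<p<\infty$ and a graph as in Definition \ref{def23}. For $A\subset W_n$ and $f\in l(A)$ let
\[\mcD_A(f)=\sum_{w\sim w'\text{ in }A}|f(w)-f(w')|^p,\qquad \mcD_n=\mcD_{W_n}.\]
For $f\in l(W_n)$ and $w\in W_m$, $m\leq n$, put $f^w(v)=f(wv)$. Let $[f]$ be the mean of $f$, and $[f]_w=[f^w]$. Note that $\sum_{w\in W_m}\mcD_{n-m}(f^w)\leq\mcD_n(f)$.

\begin{definition}\label{def31}
(a). Let $\mcC_0=1$, and for $n\geq1$ let
\[\mcC_n=\min\big\{\mcD_n(f):f=0\text{ on }W^0_{n,s},\ f=1\text{ on }W^1_{n,s}\big\},\]
which does not depend on $s$. Put $\alpha(a)=\limsup_n\log\mcC_n/(n\log k)$. The exponent of the full graph is denoted by $\alpha$.

(b). Let $U_n=(U_n^1,\dots,U_n^d):W_n\to\square$ minimize $\sum_s\mcD_n(U^s_n)$ among the maps that send each $v\in\partial W_n$ to the center of $\square_v$. Put $\kappa_n=k^{(d-1-p)n}+\sum_s\mcD_n(U_n^s)$.

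(c). For $n\geq1$, let $\lambda_n$ be the least constant such that $|[f]_i-[f]|^p\leq\lambda_n\mcD_n(f)$ for all $f\in l(W_n)$ and $i\in W_1$. For $n\geq0$ put
\[\Lambda_n^{1/p}=k^{-jn/p}+\sum_{l=0}^{n-1}(k^{-jl}\lambda_{n-l})^{1/p}.\]
\end{definition}

H\"older's inequality along the rows of \textbf{(A2)}, and an affine test function, give
\begin{equation}\label{eqn31}
(2k^{d-1-p})^n\lesssim\mcC_n\lesssim(Nk^{-p})^n,\quad\text{so}\quad d-1-p<\alpha(a)\leq d_H-p<d-p.
\end{equation}

The first lemma is a discrete trace estimate of the kind used in \cite{KZ,CQ3}. For a probability $\theta$ on $W_n$, let $\theta_l(w)=\theta(w\cdot W_{n-l})$, $w\in W_l$, and $\theta(f)=\sum_v\theta(v)f(v)$.

\begin{lemma}\label{lemma32}
(a). For $0\leq m\leq n$ and $f\in l(W_n)$,
\[\Big|\theta(f)-\sum_{w\in W_m}\theta_m(w)[f]_w\Big|\leq\sum_{l=m}^{n-1}\|\theta_l\|_q\big(\lambda_{n-l}\mcD_n(f)\big)^{1/p}.\]
In particular, if $\max\theta_l\lesssim k^{-jl}$ for all $l$, then $|\theta(f)-[f]|^p\lesssim\Lambda_n\mcD_n(f)$.

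(b). Let $w\sim w'$ be a wide edge of $W_m$, let $f\in l(W_{m+n})$, and let $\Delta$ be the largest increment of $f$ on an edge between $w\cdot W_n$ and $w'\cdot W_n$. Then
\begin{align*}
|[f]_w-[f]_{w'}|^p&\lesssim\Lambda_n\big(\mcD_n(f^w)+\mcD_n(f^{w'})\big)+\Delta^p,\\
|[f]_w-[f]_{w'}|^p&\lesssim\Lambda_n\mcD_{\{w,w'\}\cdot W_n}(f).
\end{align*}

(c). The function $g(w)=[f]_w$ on $W_m$ satisfies $\mcD_m(g)\lesssim\Lambda_n\mcD_{m+n}(f)$.
\end{lemma}
\begin{proof}
(a). Passing from level $l$ to level $l+1$ changes the sum by at most $\sum_{w\in W_l}\theta_l(w)(\lambda_{n-l}\mcD_{n-l}(f^w))^{1/p}$. Apply H\"older's inequality. For the last claim use $\|\theta_l\|_q\leq(\max\theta_l)^{1/p}$.

(b). Pick $x$ uniformly in the $j$-dimensional cube of Definition \ref{def23}, and choose measurably $v,v'\in W_n$ with $x\in\square_{wv}\cap\square_{w'v'}$. The laws of $v$ and $v'$ satisfy the last hypothesis of (a). The random edge $wv\sim w'v'$ takes each value with probability $\lesssim k^{-jn}$. So the mean of $|f(wv)-f(w'v')|^p$ is at most $\Delta^p$, and also at most $Ck^{-jn}\mcD_{\{w,w'\}\cdot W_n}(f)$.

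(c). Combine (b) with Lemma \ref{lemma24} (b).
\end{proof}

An \emph{admissible family} of level $m$ is a collection $\varphi$ of Lipschitz functions $\varphi_w:\square_w\to\R$, $w\in W_m$, with $\varphi_w=\varphi_{w'}$ on $\square_w\cap\square_{w'}$ whenever $w\sim w'$. It is then admissible at every finer level. A Lipschitz function on $\R^d$ is admissible at all levels. Define
\[(I_{m,n}\varphi)(wv)=\varphi_w\big(\Psi_wU_n(v)\big),\qquad L_m(\varphi)=\sum_{w\in W_m}(k^{-m}\Lip\varphi_w)^p.\]

\begin{lemma}\label{lemma33}
(a). $\mcD_{m+n}(I_{m,n}\varphi)\lesssim\kappa_nL_m(\varphi)$.

(b). For $g\in l(W_m)$ there is an admissible $\varphi$ with values in $[\min g,\max g]$ such that $\Lip\varphi_w\lesssim k^m\max|g|$ and
\[L_m(\varphi)+\sum_{w\in W_m}\sup|\varphi_w-g(w)|^p\lesssim\mcD_m(g).\]
If $g$ is constant on $W^\iota_{m,s}$, then $\varphi$ equals that constant on $\{|x_s-\iota|\leq k^{-m}/2\}$.
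\end{lemma}
\begin{proof}
(a). The edges inside $w\cdot W_n$ contribute $\lesssim(k^{-m}\Lip\varphi_w)^p\kappa_n$. At most $Ck^{(d-1)n}$ edges leave $w\cdot W_n$. On such an edge $wv\sim w'v'$ we evaluate $\varphi_w$ and $\varphi_{w'}$ at the centers of two touching $(m+n)$-cubes. The two functions agree at a common point of these cubes, so the increment is $\lesssim k^{-m-n}(\Lip\varphi_w+\Lip\varphi_{w'})$.

(b). Glue the $m$-cubes along $\square_w\cap\square_{w'}$ for $w\sim w'$ only, and let $\varrho$ be the path metric of this complex. It dominates the Euclidean distance. Put $\psi_w=(1-2k^m\varrho(\cdot,\square_w))\vee0$ and $\varphi=\sum_wg(w)\psi_w/\sum_w\psi_w$. If $\psi_{w'}$ does not vanish on $\square_w$, then $w'$ is joined to $w$ by a path of cubes within distance $k^{-m}$ of $\square_w$, and there are boundedly many such cubes. So $k^{-m}\Lip\varphi_w+\sup|\varphi_w-g(w)|\lesssim\max|g(w')-g(w)|$, where $w'$ is at bounded graph distance from $w$. This gives the estimates. The last claim holds because the cubes outside $W^\iota_{m,s}$ lie in $\{|x_s-\iota|\geq k^{-m}\}$.
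\end{proof}

For the rest of this section we assume \textbf{(C$_\alpha$)} and take $a=\alpha$. The next section proves that the following condition then holds.\vspace{0.2cm}

\textbf{(B)}. \emph{$\lambda_n\lesssim k^{-\alpha n}$ and $\kappa_n\lesssim k^{\alpha n}$ for all $n\geq1$.}\vspace{0.2cm}

For $f\in L^p(K,\mu)$ let $P_nf(w)$ be the mean of $f$ on $K_w$, $w\in W_n$. We identify elements of $l(W_n)$ with step functions on $K$. Put $\beta=d_H-\alpha\geq p$ and
\[\mcE_n(f)=k^{-\alpha n}\mcD_n(P_nf),\qquad\mcF=\big\{f\in L^p(K,\mu):\sup_n\mcE_n(f)<\infty\big\}.\]

\begin{theorem}\label{thm34}
Assume \textbf{(B)}. There is $\bar\mcE:\mcF\to[0,\infty)$ with the following properties.

(a). $\sup_n\mcE_n\lesssim\bar\mcE\lesssim\liminf_n\mcE_n$, and $\|f-P_0f\|_p^p\lesssim\bar\mcE(f)$.

(b). $\bar\mcE^{1/p}$ is a $\msG$-invariant seminorm, $\bar\mcE$ is quadratic if $p=2$, and $\bar\mcE(\phi\circ f)\leq\bar\mcE(f)$ for $1$-Lipschitz $\phi$. With the norm $(\|f\|_p^p+\bar\mcE(f))^{1/p}$, $\mcF$ is a reflexive Banach space.

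(c). $\mcF\cap C(K)$ is dense in $\mcF$ and in $C(K)$.

(d). For $x\in K$ and $0<\rho\leq\sqrt d$ there is $\psi\in\mcF\cap C(K)$ with $\psi=1$ on $B(x,\rho)$, $\psi=0$ outside $B(x,2\rho)$, and $\bar\mcE(\psi)\lesssim\rho^\alpha$.
\end{theorem}
\begin{proof}
Since $j>\alpha$, \textbf{(B)} gives $\Lambda_n\lesssim k^{-\alpha n}$. By Lemma \ref{lemma32} (c), $\mcE_m\lesssim\mcE_n$ for $m\leq n$. For $l<n$ we have $\|P_{l+1}f-P_lf\|_p^p\leq N^{-l}\lambda_{n-l}\mcD_n(P_nf)\lesssim k^{-\beta l}\mcE_n(f)$, and therefore
\begin{equation}\label{eqn32}
\|P_nf-P_mf\|_p^p\lesssim k^{-\beta m}\mcE_n(f)\quad\text{for }m\leq n.
\end{equation}

(a), (b). As $L^p(K,\mu)$ is separable, a subsequence $\mcE_{n_l}$ $\Gamma$-converges to a lower semicontinuous functional $\bar\mcE$ \cite[Theorem 8.5]{D}. This means that $\bar\mcE(f)\leq\liminf_l\mcE_{n_l}(f_l)$ whenever $f_l\to f$ in $L^p$, and that $\mcE_{n_l}(f_l)\to\bar\mcE(f)$ for some such sequence. Along the latter, $\mcE_m(f)=\lim_l\mcE_m(f_l)\lesssim\bar\mcE(f)$. Also $\bar\mcE\leq\sup_n\mcE_n\lesssim\liminf_n\mcE_n$. With \eqref{eqn32} this gives (a).

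We may replace $f_l$ by $P_{n_l}f_l$, truncated at $\pm\|f\|_\infty$. Hence the symmetry, homogeneity, triangle inequality and contraction property of $\mcD_n$ pass to $\bar\mcE$. So does the product rule
\[\bar\mcE(fg)^{1/p}\leq\|f\|_\infty\bar\mcE(g)^{1/p}+\|g\|_\infty\bar\mcE(f)^{1/p},\]
and so do Clarkson's inequalities for $\mcE_n$ and for $\|\cdot\|_p^p+\mcE_n$. For $p=2$ they give the parallelogram law. In general, $\mcF$ is complete by lower semicontinuity and uniformly convex by Clarkson's inequalities, hence reflexive. By Mazur's lemma,
\begin{equation}\label{eqn33}
\text{closed convex subsets of $\mcF$ contain the $L^p$-limits of their bounded sequences.}
\end{equation}
In particular, by truncation, bounded functions are dense in $\mcF$.

(c). By \textbf{(B)} and \eqref{eqn32}, a subsequence of $U_n$ converges in $L^p$ to some $U:K\to\square$. For admissible $\varphi$ define $\bar I_m\varphi(\Psi_wx)=\varphi_w(\Psi_wU(x))$, $w\in W_m$. This is an $L^p$-limit of functions $I_{m,n}\varphi$. Lemma \ref{lemma33} (a) and $\mcE_l\lesssim\mcE_{m+n}$ give the first of the bounds
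\begin{equation}\label{eqn34}
\bar\mcE(\bar I_m\varphi)\lesssim k^{-\alpha m}L_m(\varphi),\qquad\|\bar I_m\varphi-\varphi\|_\infty\leq\sqrt d\,k^{-m}\max_w\Lip\varphi_w,
\end{equation}
and the second is clear. Let $\delta(f)$ be the $L^\infty$-distance from $f$ to $C(K)$.\vspace{0.1cm}

\emph{Claim. If $f\in\mcF$, $\|f\|_\infty\leq b$ and $\eta>0$, then $f$ lies in the $\mcF$-closure of the convex set $\mathcal K=\{g\in\mcF:\|g\|_\infty\leq b,\ \delta(g)\leq\eta\}$.}\vspace{0.1cm}

Fix an integer $t$. Let $\varphi$ be given by Lemma \ref{lemma33} (b) for $g=P_mf$, and put $f_m=\bar I_{m+t}\varphi$. Then $\bar\mcE(f_m)\leq C_t\bar\mcE(f)$ and $\|f_m-P_mf\|_p^p\lesssim k^{-\beta m}\mcE_m(f)$. So $f_m$ is bounded in $\mcF$ and tends to $f$ in $L^p$.

Let $S$ be the union of the sets $\square_w\cap\square_{w'}$ over distinct $w,w'\in W_m$ with $w\not\sim w'$. It is a finite union of boxes of dimension at most $\alpha$, and $\varphi$ is a continuous function on $K\setminus S$. Put $f_{m,l}=f_m\cdot(1-\bar I_{l+t}\zeta_{S,l})$. By \textbf{(A3)}, \eqref{eqn34} and the product rule, $f_{m,l}$ is bounded in $\mcF$ as $l\to\infty$. It tends to $f_m$ in $L^p$, since $\mu(S)=0$. It differs from the continuous function $\varphi\cdot(1-\zeta_{S,l})$ by at most $Cbk^{-t}$, with $C$ independent of $m,l,t$. Thus $f_{m,l}\in\mathcal K$ if $t$ was chosen large. Two applications of \eqref{eqn33} prove the Claim.\vspace{0.1cm}

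Now let $f\in\mcF$ be bounded. Choose a Lipschitz $\zeta$ with $\|f-\zeta\|_\infty\leq\delta(f)+\eta/4$, and then $m$ with $\|\bar I_m\zeta-\zeta\|_\infty\leq\eta/4$. Apply the Claim to $f-\bar I_m\zeta$, with $b=\delta(f)+\eta/2$ and $\eta/2$ in place of $\eta$. We obtain $f'\in\mcF$ with
\[\|f'-f\|_\mcF\leq\eta,\qquad\delta(f')\leq\eta,\qquad\|f'-f\|_\infty\leq2\delta(f)+\eta.\]
Iterating with $\eta/2,\eta/4,\dots$ gives a sequence that converges in $\mcF$ and in $L^\infty$. Its limit $g$ satisfies
\begin{equation}\label{eqn35}
g\in\mcF\cap C(K),\qquad\|g-f\|_\mcF\leq\eta,\qquad\|g-f\|_\infty\leq2\delta(f)+3\eta.
\end{equation}
This proves density in $\mcF$. Taking $f=\bar I_m\zeta$ with $m$ large proves density in $C(K)$.

(d). Let $\zeta=((2-|\cdot-x|/\rho)\vee0)\wedge1$, and let $m$ be minimal with $\sqrt d\,k^{-m}\leq\rho/20$. By \eqref{eqn34} and \eqref{eqn35} there is $g\in\mcF\cap C(K)$ with $|g-\zeta|\leq1/4$ and $\bar\mcE(g)\lesssim\rho^\alpha$. Take $\psi=((2g-\frac12)\vee0)\wedge1$.
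\end{proof}

\section{Flows, extensions and the condition \textbf{(B)}}\label{sec4}
We first show that $\kappa_n\lesssim\mcC_n$, and then that $\lambda_n\lesssim\mcC_n^{-1}$. These two bounds force $\mcC_n\asymp k^{\alpha n}$. Until Lemma \ref{lemma44}, $a$ is arbitrary subject to Definition \ref{def23}.

\subsection{Flows along rows}\label{sec41}
For $n\geq1$, let $h=h_n^s$ be the minimizer defining $\mcC_n$, and put $h^s_0=1/2$. The minimizer is unique by strict convexity. Hence $0\leq h\leq1$, $h\circ\Gamma_s=1-h$, and $h\circ\Gamma_t=h$ for $t\neq s$. For $v\sim v'$ let
\[J(v,v')=\mcC_n^{-1}|h(v')-h(v)|^{p-1}\operatorname{sgn}\big(h(v')-h(v)\big),\qquad\text{so that }\|J\|_q=\mcC_n^{-1/p}.\]
By the Euler--Lagrange equation there are non-negative measures $\nu^\iota$ on $W^\iota_{n,s}$ with
\begin{equation}\label{eqn41}
\sum_{v\sim v'}J(v,v')\big(f(v')-f(v)\big)=\nu^1(f)-\nu^0(f)\quad\text{for all }f\in l(W_n).
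\end{equation}
Taking $f=h$ and $f=1$ shows that both are probabilities. They are exchanged by $\Gamma_s$, and $\|\nu^\iota\|_q\lesssim\mcC_n^{-1/p}$ because degrees are bounded. We write $\nu_s(f)=\nu^0(f)$.

\begin{lemma}\label{lemma41}
(a). If $w,w'\in W_m$ are aligned in direction $s$ and $f\in l(W_{m+n})$, then $|\nu_s(f^w)-\nu_s(f^{w'})|^p\lesssim\mcD_{\{w,w'\}\cdot W_n}(f)/\mcC_n$.

(b). $\mcC_{m+n}\gtrsim(2k^{d-1-p})^m\mcC_n$ for all $m,n\geq0$.
\end{lemma}
\begin{proof}
(a). Say $\square_{w'}=\square_w+k^{-m}e_s$. By \eqref{eqn41}, $|\nu^1(f^w)-\nu^0(f^w)|^p\leq\mcD_n(f^w)/\mcC_n$. Next, $\nu^0(f^{w'})-\nu^1(f^w)=\sum_v\nu^0(v)\big(f(w'v)-f(w\Gamma_sv)\big)$. Each difference here is the increment on an edge, so H\"older's inequality applies.

(b). For $n=0$ this is \eqref{eqn31}. Otherwise let $f=h^s_{m+n}$, and let $A$ be a row in $W_m$ of direction $s$. Then $\nu^0(f^w)=0$ for its first cube and $\nu^1(f^w)=1$ for its last. By (a), \eqref{eqn41} and H\"older's inequality, $1\lesssim k^{m(p-1)}\mcD_{A\cdot W_n}(f)/\mcC_n$. Sum over the rows of \textbf{(A2)}.
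\end{proof}

\subsection{Extending linear boundary values}\label{sec42}
\begin{lemma}\label{lemma42}
$\kappa_n\lesssim\mcC_n$.
\end{lemma}
\begin{proof}
Fix $n\geq1$ and $s$. For $0\leq m\leq n$ define on $B_m=\partial W_m\cdot W_{n-m}$ the function
\[y^s_m(wv)=(\Psi_w0)_s+k^{-m}h^s_{n-m}(v).\]
Then $B_m\subset B_{m-1}$ and $|y_m^s-y^s_{m-1}|\leq k^{1-m}$ on $B_m$. Moreover $y^s_n(w)$ is the $s$-th coordinate of the center of $\square_w$. We claim that
\begin{equation}\label{eqn42}
\mcD_{B_m}(y_m^s)\lesssim k^{(d-1-p)m}\mcC_{n-m}\lesssim2^{-m}\mcC_n.
\end{equation}
The second bound is Lemma \ref{lemma41} (b). The first is clear for $m=n$, and for the edges inside the sets $w\cdot W_{n-m}$. Consider an edge $wv\sim w'v'$ with $w\neq w'$ and $m<n$. Both $m$-cubes are on the grid, so $\square_{w'}=\square_w+k^{-m}\sigma$ with $\sigma\in\{-1,0,1\}^d$. If $\sigma_s\neq0$, the increment is zero. If $\sigma_s=0$, let $v''$ be the image of $v'$ under all the $\Gamma_t$ with $\sigma_t\neq0$. The increment equals $k^{-m}|h^s_{n-m}(v)-h^s_{n-m}(v'')|$, and $v,v''$ are touching or equal cubes of $\partial W_{n-m}$. Now \textbf{(A1)} gives \eqref{eqn42}.

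For $1\leq m<n$ and each face $\{x_t=\iota\}$, consider the function equal to $1-|h^t_{n-m}(v)-\iota|$ at $wv$ for $w\in W^\iota_{m,t}$, and to $0$ elsewhere. It vanishes at both ends of each edge leaving $W^\iota_{m,t}\cdot W_{n-m}$. On that set it is $\pm k^my^t_m$ plus a constant. The maximum $\chi_m$ of these $2d$ functions thus satisfies $\mcD_n(\chi_m)\lesssim k^{pm}2^{-m}\mcC_n$. It equals $1$ on $\partial W_n$, and vanishes outside $B_m$ and on the edges leaving $B_m$. Let $\chi_n$ be the indicator of $\partial W_n$, and put
\begin{equation}\label{eqn43}
u^s=y_0^s+\sum_{m\geq1}\chi_m\,(y^s_m-y^s_{m-1}),
\end{equation}
where the sum stops at $m=n$ and each term is extended by zero. By \eqref{eqn42} and the product rule, the $m$-th term has energy $\lesssim2^{-m}\mcC_n$ for $m<n$. The last term has energy $\lesssim k^{(d-1-p)n}\lesssim2^{-n}\mcC_n$. So $\mcD_n(u^s)\lesssim\mcC_n$. On $\partial W_n$ the sum telescopes to $y^s_n$. Truncating each $u^s$ to $[0,1]$ gives a competitor for $U_n$.
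\end{proof}

\begin{corollary}\label{coro43}
$\mcC_{m+n}\lesssim\mcC_m\mcC_n$. Consequently the upper limit defining $\alpha(a)$ is a limit, and $\mcC_n\gtrsim k^{\alpha(a)n}$.
\end{corollary}
\begin{proof}
Take $\varphi$ from Lemma \ref{lemma33} (b) for $g=h^s_m$. Then $I_{m,n}\varphi$ is a competitor for $\mcC_{m+n}$ with energy $\lesssim\mcC_m\mcC_n$. The rest is Fekete's lemma.
\end{proof}

Next we show that the small intersections have no effect on the exponent.

\begin{lemma}\label{lemma44}
If \textbf{(C$_\alpha$)} holds, then $\alpha(\alpha)=\alpha$.
\end{lemma}
\begin{proof}
We may assume $\alpha\geq0$. In this proof $\mcD_n$, $\mcC_n$ and $I_{m,n}$ refer to the full graph, and $\mcC_n'$ to the graph with $a=\alpha$. Clearly $\mcC_n'\leq\mcC_n$. Suppose $\alpha(\alpha)<\alpha$, and put $z_n=k^{-\alpha n}\mcC_n$.

Fix $m$. Apply Lemma \ref{lemma33} (b), in the smaller graph, to the minimizer for $\mcC_m'$. Let $\varphi$ be the resulting family and $f=I_{m,n-m}\varphi$. Let $S$ be the union of the intersections of $m$-cubes that are not joined in the smaller graph. Its boxes have dimension at most $\alpha$. By the proof of Lemma \ref{lemma33} (a), $f$ has energy $\lesssim\mcC_m'\mcC_{n-m}$, apart from edges whose two cubes share a point of $S$.

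Put $S^-=S\cap\{x_s\leq\frac12\}$ and $S^+=S\cap\{x_s\geq\frac12\}$. Fix $l_0$ with $k^{l_0}\geq100d$. For $T\geq1$ and $n\geq m+(T+1)l_0$ let
\[\chi^\pm=\frac1T\sum_{l\in\{l_0,2l_0,\dots,Tl_0\}}I_{l,n-l}\,\zeta_{S^\pm,l}.\]
The term with index $l$ has energy at most $C_Sk^{\alpha l}\mcC_{n-l}$. It equals $1$ on cubes meeting $S^\pm$. It varies only on edges whose cubes are at distance between $k^{-l}/2$ and $4dk^{-l}$ from $S^\pm$, and these sets of edges are disjoint for different $l$. Also $\chi^+=0$ on $W^0_{n,s}$ and $\chi^-=0$ on $W^1_{n,s}$.

The function $(f\wedge(1-\chi^-))\vee\chi^+$ is therefore a competitor for $\mcC_n$. On an edge whose cubes share a point of $S$, it coincides with $\chi^+$. Hence
\[z_n\leq Ck^{-\alpha m}\mcC_m'\,z_{n-m}+C_ST^{1-p}\max_{1\leq l\leq Tl_0}z_{n-l}.\]
Choose first $m$ and then $T$ so that both coefficients are at most $1/4$. It follows that $z_n\to0$, contrary to Corollary \ref{coro43}.
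\end{proof}

\subsection{The Poincar\'e estimate}\label{sec43}
From now on we assume \textbf{(C$_\alpha$)} and take $a=\alpha$. By Lemma \ref{lemma44}, $k^{-jl}\mcC_l$ decays exponentially. Note that $j\leq d-1$. Put
\[M_n=\max_{1\leq l\leq n}\mcC_l\lambda_l.\]
Since $\lambda_{n-l}\leq M_n/\mcC_{n-l}\lesssim M_n\mcC_l/\mcC_n$, we have
\begin{equation}\label{eqn44}
\Lambda_n\lesssim M_n/\mcC_n.
\end{equation}
Let $\tau_s(f)$ be the mean of $f\in l(W_n)$ over $W^0_{n,s}$. Lemma \ref{lemma32} (a) gives
\begin{equation}\label{eqn45}
|\tau_s(f)-[f]|^p\lesssim M_n\mcD_n(f)/\mcC_n.
\end{equation}
The next lemma compares $\nu_s$ with face means. Its point is the small coefficient of $M_n$.

\begin{lemma}\label{lemma45}
For $0\leq m<n$ there is a probability $\theta_m$ on $W_m$, giving mass $2^{-m}$ to each plate of direction $s$, such that for all $f\in l(W_n)$,
\[\Big|\nu_s(f)-\sum_{w\in W_m}\theta_m(w)\tau_s(f^w)\Big|^p\lesssim(1+2^{-mp}M_n)\frac{\mcD_n(f)}{\mcC_n}.\]
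\end{lemma}
\begin{proof}
The unit flow $J$ has no cycles, since $h^s_n$ increases along it. Start with law $\nu^0$, and leave each vertex along an outgoing edge chosen with probability proportional to $J$. This produces a random path $\gamma$ from $W^0_{n,s}$ to $W^1_{n,s}$ that uses each edge $e$ with probability $|J(e)|$.

The path visits every plate of $W_n$ of direction $s$, because cubes on opposite sides of a plate do not touch. Choose one of these $2^n$ plates uniformly, independently of $\gamma$. Let $\theta$ be the law of the first vertex of $\gamma$ in it. Summing the increments of $f$ along $\gamma$, we get
\begin{equation}\label{eqn46}
|\nu_s(f)-\theta(f)|\leq\|J\|_q\mcD_n(f)^{1/p}=\big(\mcD_n(f)/\mcC_n\big)^{1/p}.
\end{equation}
The marginal $\theta_l$ gives mass $2^{-l}$ to each plate of $W_l$, and
\[\theta_l(w)\leq2^{-l}\,\PP(\gamma\text{ visits }w\cdot W_{n-l}).\]

Let $k^l\geq8d$ and $w\in W_l$. The function $I_{l,n-l}\zeta_{\square_w,l}$ has energy $\lesssim\mcC_{n-l}$ and equals $1$ on $w\cdot W_{n-l}$. It vanishes on cubes at distance at least $3dk^{-l}$ from $\square_w$, hence at one end of $\gamma$. Let $E_w$ be the set of edges on which it varies. Summing its increments along $\gamma$ gives
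\[\PP(\gamma\text{ visits }w\cdot W_{n-l})\lesssim\mcC_{n-l}^{1/p}\,\|J1_{E_w}\|_q.\]
The sets $E_w$ have bounded overlap. Therefore
\begin{equation}\label{eqn47}
\|\theta_l\|_q\lesssim2^{-l}(\mcC_{n-l}/\mcC_n)^{1/p}.
\end{equation}
This also holds when $k^l<8d$, since then $\mcC_n\lesssim\mcC_{n-l}$.

By \eqref{eqn47} and Lemma \ref{lemma32} (a), replacing $\theta(f)$ by $\sum_w\theta_m(w)[f]_w$ costs at most $C2^{-m}(M_n\mcD_n(f)/\mcC_n)^{1/p}$. By \eqref{eqn45} and H\"older's inequality, replacing $[f]_w$ by $\tau_s(f^w)$ costs at most $C\|\theta_m\|_q(M_n\mcD_n(f)/\mcC_{n-m})^{1/p}$, which obeys the same bound. Add \eqref{eqn46}.
\end{proof}

\begin{proposition}\label{prop46}
$\sup_nM_n<\infty$.
\end{proposition}
\begin{proof}
Suppose not. Then $M_n=\mcC_n\lambda_n\to\infty$ along a sequence of $n$. For these $n$ choose $f=f_n\in l(W_n)$ with $[f]=0$ and $\max_i|[f]_i|=\lambda_n\mcD_n(f)=1$. For every $m<n$,
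\begin{equation}\label{eqn48}
M_n\mcD_n(f)/\mcC_{n-m}=\mcC_n/\mcC_{n-m}\lesssim\mcC_m.
\end{equation}
By the definition of $\lambda_{n-m}$, \eqref{eqn45} and the case $m=0$ of Lemma \ref{lemma45}, the numbers $[f]_w$, $\tau_s(f^w)$ and $\nu_s(f^w)$ stay bounded for each fixed $w\in W_*$. Along a diagonal subsequence they converge to limits $F(w)$, $T_s(w)$ and $V_s(w)$. The same estimates, together with Lemma \ref{lemma32} (b) and \eqref{eqn44}, give
\begin{gather}
\sum_{w\in W_m}\big(|T_s(w)-F(w)|^p+|V_s(w)-F(w)|^p\big)\lesssim\mcC_m,\label{eqn49}\\
\sum_{w\sim w'\text{ wide in }W_m}|F(w)-F(w')|^p\lesssim\mcC_m.\label{eqn410}
\end{gather}
By \eqref{eqn48}, $\mcD_n(f)/\mcC_{n-m}\to0$ for fixed $m$. So Lemma \ref{lemma41} (a) yields
\begin{equation}\label{eqn411}
V_s(w)=V_s(w')\quad\text{if $w,w'$ are aligned in direction $s$}.
\end{equation}
Finally, $T_s(w)$ is the mean of $T_s(wv)$ over $v\in W^0_{l,s}$. As $k^{-(d-1)l}\mcC_{|w|+l}\to0$, \eqref{eqn49} gives, for every direction $t$,
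\begin{equation}\label{eqn412}
T_s(w)=\lim_{l\to\infty}\ \mean_{v\in W^0_{l,s}}V_t(wv).
\end{equation}

\emph{Step 1. $T_s(w)=T_s(w')$ if $w,w'$ are aligned in a direction $t\neq s$.}

For $v\in W^0_{l,s}$, the words $wv$ and $w'v$ are joined by aligned steps in direction $t$. So $V_t(wv)=V_t(w'v)$ by \eqref{eqn411}, and \eqref{eqn412} applies.\vspace{0.1cm}

\emph{Step 2. $V_s(w)=V_s(w')$ if $w,w'$ are aligned in any direction.}

By \eqref{eqn411} we may assume that the direction is $t\neq s$. Let $\Pi\subset W_l$ be a plate of direction $s$. The set $\{w,w'\}\cdot\Pi$ is connected by aligned steps in directions other than $s$. By Step 1, $T_s$ takes a single value $T_\Pi$ on it. Apply Lemma \ref{lemma45} to $f^w$, with $l$ in place of $m$, and let $n\to\infty$. By \eqref{eqn48},
\[\Big|V_s(w)-2^{-l}\sum_\Pi T_\Pi\Big|^p\lesssim2^{-lp}\,\mcC_{|w|}.\]
The same holds for $w'$, with the same sum. Let $l\to\infty$.\vspace{0.1cm}

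\emph{Step 3. $T_1$ is constant on $W_*$.}

By Step 2 and \textbf{(A1)}, $V_1$ takes a single value $b_l(w)$ on $w\cdot\partial W_l$. By \eqref{eqn412}, $b_l(w)\to T_1(w)$. Let $w\in W_m$ and $i\sim i'$. The box $\square_i\cap\square_{i'}$ has dimension at least $j$. So Lemma \ref{lemma24} (a) provides at least $ck^{jl}$ wide edges between $wi\cdot\partial W_l$ and $wi'\cdot\partial W_l$. By \eqref{eqn49} and \eqref{eqn410},
\[|b_l(wi)-b_l(wi')|^p\lesssim k^{-jl}\mcC_{m+1+l}\to0\quad\text{as }l\to\infty.\]
Thus $T_1(wi)=T_1(wi')$. By \textbf{(C$_\alpha$)}, $T_1(wi)$ does not depend on $i$. It equals $T_1(w)$, which is a mean of such values.\vspace{0.1cm}

Let $b$ be this constant. Since $F(i)$ is the mean of $F(iv)$ over $v\in W_l$, \eqref{eqn49} gives $|F(i)-b|^p\lesssim N^{-l}\mcC_{l+1}\to0$. So all the $F(i)$ are equal. Their mean is $0$ and $\max_i|F(i)|=1$, a contradiction.
\end{proof}

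\begin{proof}[Proof of \textbf{(B)}]
Let $m,n\geq1$, $f=h^s_{m+n}$ and $g(w)=[f]_w$ for $w\in W_m$. By Lemma \ref{lemma32} (c), \eqref{eqn44} and Proposition \ref{prop46}, $\mcD_m(g)\lesssim\mcC_{m+n}/\mcC_n$. For $w\in W^0_{m,s}$ we have $\tau_s(f^w)=0$. So \eqref{eqn45} and symmetry give
\[\sum_{w\in W^0_{m,s}}|g(w)|^p+\sum_{w\in W^1_{m,s}}|1-g(w)|^p\lesssim\mcC_{m+n}/\mcC_n.\]
Resetting $g$ to $0$ and $1$ on these two sets shows that $\mcC_m\mcC_n\lesssim\mcC_{m+n}$. With Corollary \ref{coro43}, Lemma \ref{lemma44} and Fekete's lemma, $\mcC_n\asymp k^{\alpha n}$. Now \textbf{(B)} follows from Lemma \ref{lemma42} and Proposition \ref{prop46}.
\end{proof}

\section{Self-similar energies}\label{sec5}
\begin{definition}\label{def51}
An energy $(\mcE,\mcF)$ on $K$ is \emph{symmetric} if $\mcF$ and $\mcE$ are $\msG$-invariant. It is \emph{self-similar}, with \emph{renormalization factor} $r>0$, if
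\[\mcF\cap C(K)=\{f\in C(K):f\circ\Psi_i\in\mcF\text{ for all }i\}\]
and, for $f$ in this space,
\begin{equation}\label{eqn51}
\mcE(f)=r^{-1}\sum_{i=1}^N\mcE(f\circ\Psi_i).
\end{equation}
\end{definition}

Suppose that \eqref{eqn51} holds on all of $\mcF$. There is then a measure on infinite words that gives mass $r^{-m}\mcE(f\circ\Psi_w)$ to the cylinder of $w\in W_m$. Its image on $K$ is the \emph{energy measure} $\mu_{\langle f\rangle}$. For a strongly local regular Dirichlet form this is the usual energy measure, normalized to have mass $\mcE(f)$. Indeed, the defining formula $\int g\,d\mu_{\langle f\rangle}=\mcE(f,fg)-\frac12\mcE(f^2,g)$ gives $\mu_{\langle f\rangle}=r^{-m}\sum_{w\in W_m}\mu_{\langle f\circ\Psi_w\rangle}\circ\Psi_w^{-1}$ for all $m$, as in \cite{H}.

We consider two conditions, required for all balls $B=B(x,\rho)$ of $K$ with $\rho\leq\sqrt d$. Here $f_B$ is the mean of $f$ on $B$, and $A\geq1$ is a constant.\vspace{0.1cm}

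\textbf{PI$(\beta)$}. \emph{$\int_B|f-f_B|^pd\mu\lesssim\rho^\beta\mu_{\langle f\rangle}(B(x,A\rho))$ for all $f\in\mcF$.}

\textbf{Cap$(\beta)$}. \emph{Some $\psi\in\mcF\cap C(K)$ equals $1$ on $B$, vanishes outside $B(x,2\rho)$, and has $\mcE(\psi)\lesssim\rho^{d_H-\beta}$.}

\begin{theorem}\label{thm52}
Assume \textbf{(C$_\alpha$)}, and let $r=k^\alpha$ and $\beta=d_H-\alpha$. There is a self-similar energy $\mcE\asymp\bar\mcE$ on $\mcF$, with factor $r$, that has properties (a)--(d) of Theorem \ref{thm34} and satisfies \eqref{eqn51} on all of $\mcF$. It is strongly local: $\mcE(f+g)=\mcE(f)+\mcE(g)$ if $f$ is constant near the support of $g$. It satisfies \textbf{Cap$(\beta)$}, and it satisfies \textbf{PI$(\beta)$} if and only if \textbf{(L$_\alpha$)} holds.
\end{theorem}
\begin{proof}
Put $\tilde\mcE_m(f)=r^{-m}\sum_{w\in W_m}\bar\mcE(f\circ\Psi_w)$. We have $r^{-m}\sum_w\mcE_n(f\circ\Psi_w)\leq\mcE_{m+n}(f)$. So by Theorem \ref{thm34} (a), $f\in\mcF$ implies $f\circ\Psi_w\in\mcF$ and $\tilde\mcE_m(f)\lesssim\bar\mcE(f)$.

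Conversely, let $f\in C(K)$ with $f\circ\Psi_i\in\mcF$ for all $i$. Apply the first bound of Lemma \ref{lemma32} (b) to $P_{m+n}f$ and let $n\to\infty$. By uniform continuity $\Delta\to0$. So for each wide edge of $W_m$,
\begin{equation}\label{eqn52}
|P_mf(w)-P_mf(w')|^p\lesssim\bar\mcE(f\circ\Psi_w)+\bar\mcE(f\circ\Psi_{w'}).
\end{equation}
By Lemma \ref{lemma24} (b), $\mcE_m(f)\lesssim\tilde\mcE_m(f)\lesssim\tilde\mcE_1(f)$ for all $m\geq1$, and thus $f\in\mcF$. This proves the identity for $\mcF\cap C(K)$ in Definition \ref{def51}. By density, \eqref{eqn52} and $\mcE_m\lesssim\tilde\mcE_m$ extend to $\mcF$. Hence
\[\bar\mcE\lesssim\liminf_m\tilde\mcE_m\leq\sup_m\tilde\mcE_m\lesssim\bar\mcE.\]

Let $\mcE(f)$ be a fixed Banach limit of the sequence $\tilde\mcE_m(f)$. Then $\mcE\asymp\bar\mcE$. Convexity, $p$-homogeneity, symmetry, the contraction property and, for $p=2$, the parallelogram law are all preserved. Shift invariance and $\tilde\mcE_{m+1}(f)=r^{-1}\sum_i\tilde\mcE_m(f\circ\Psi_i)$ give \eqref{eqn51}. Strong locality follows by iterating \eqref{eqn51} until $f$ or $g$ is constant on each cell. Property (d) is \textbf{Cap$(\beta)$}.

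Assume \textbf{(L$_\alpha$)}, and choose $m$ with $k^{-m}\asymp\rho$. Boundedly many $m$-cells meet $B(x,\rho)$. By Lemma \ref{lemma24} (b), (c), they are joined by bounded paths of wide edges, which lie in $B(x,A\rho)$ for a fixed $A$. Property (a) gives $\int_{K_w}|f-P_mf(w)|^pd\mu\lesssim N^{-m}\mcE(f\circ\Psi_w)$. Together with \eqref{eqn52} and $N^{-m}\mcE(f\circ\Psi_w)\leq k^{-\beta m}\mu_{\langle f\rangle}(K_w)$, this proves \textbf{PI$(\beta)$}.

Assume that \textbf{(L$_\alpha$)} fails at $x$. The cubes containing $x$ split into two non-empty classes with no edge between them. Let $K'$ be the union of the cells of one class. Let $\psi\in\mcF\cap C(K)$ equal $1$ near $x$, with support disjoint from the cubes not containing $x$. Then $f=\psi1_{K'}$ satisfies $\mcE_n(f)\leq\mcE_n(\psi)$ for large $n$, so $f\in\mcF$. Near $x$, $f$ is constant on each small cell, so $\mu_{\langle f\rangle}$ vanishes there. But $f$ is not constant on any ball about $x$. Hence \textbf{PI$(\beta)$} fails.
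\end{proof}

This proves Theorem \ref{thm2}. For heat kernels we use the following result of Eriksson-Bique \cite[Theorem 1.1]{EB}, stated for our Ahlfors regular measure. \emph{A strongly local regular Dirichlet form on $L^2(K,\mu)$ satisfies \textbf{PI$(\beta)$} and \textbf{Cap$(\beta)$} if and only if it has a heat kernel that satisfies the upper bound in \eqref{HK}, and the bound $p_t(x,y)\gtrsim t^{-d_H/\beta}$ for $|x-y|\leq ct^{1/\beta}$.}

\begin{proof}[Proof of Theorem \ref{thm1}, sufficiency]
For $p=2$, \eqref{eqn31} gives $d-3<\alpha<d-2$. So $\alpha$-adjacency is the same as $(d-3)$-adjacency. Under \textbf{(C$_{d-3}$)}, Theorem \ref{thm52} gives a strongly local, regular, symmetric, self-similar Dirichlet form. It is irreducible because it has a spectral gap, that is, $\|f-P_0f\|_2^2\lesssim\mcE(f)$.

Under \textbf{(L$_{d-3}$)} the quoted theorem applies. The set $\bigcup_i\partial\square_i\subset K$ is a connected polyhedron. Summing a geometric series, we can therefore join each point of an $m$-cell $K_w$ to $\partial\square_w$ by a path in $K$ of length $\lesssim k^{-m}$. By Lemma \ref{lemma24} (c), any $x,y\in K$ are joined by a path of length $\lesssim|x-y|$. The usual chaining of the near-diagonal bound along this path gives the lower bound in \eqref{HK}.
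\end{proof}

\section{Necessity of the connectivity conditions}\label{sec6}
In this section $p=2$, and $(\mcE,\mcF)$ is an arbitrary strongly local regular Dirichlet form on $L^2(K,\mu)$. As $K$ is compact, $1\in\mcF$ and $\mcE(1)=0$. See \cite{FOT} for the standard facts that we use. Both conditions of Theorem \ref{thm1} always hold for $d=2$, so let $d\geq3$. The next two propositions complete the proof of Theorem \ref{thm1}.

\begin{proposition}\label{prop61}
If $(\mcE,\mcF)$ is irreducible, symmetric and self-similar, then \textbf{(C$_{d-3}$)} holds.
\end{proposition}
\begin{proof}
By irreducibility, only constants have zero energy. By lower semicontinuity,
\begin{equation}\label{eqn61}
\text{if $\mcE(f_l)\to0$ and $f_l\to f$ weakly in $L^2$, then $f$ is constant.}
\end{equation}

\emph{Step 1. $r\geq2k^{d-3}$.}

Let $\mathcal H_s$ be the set of $f\in\mcF\cap C(K)$ that equal $0$ on $\{x_s=0\}$ and $1$ on $\{x_s=1\}$. It is non-empty by regularity. Let $\omega=\inf_{\mathcal H_s}\mcE$. Let $\mathcal H_s^*$ consist of those $f\in\mathcal H_s$ with $0\leq f\leq1$ and $f\circ\Gamma_t=f$ for $t\neq s$. By truncation and averaging, $\omega=\inf_{\mathcal H_s^*}\mcE$.

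Given $f\in\mathcal H^*_s$, put a copy of $f$ on each cell of the plate $W^0_{1,s}\cdot W^1_{1,s}$. Extend it by $0$ below the plate and by $1$ above. The result is continuous, so it lies in $\mcF$, and its energy is $r^{-2}k^{2(d-1)}\mcE(f)$. By \eqref{eqn61}, $\omega>0$.

Let $f\in\mathcal H_s$, let $A\subset W_1$ be a row of direction $s$, and put $g=\sum_{i\in A}f\circ\Psi_i$. By telescoping, $g(x+e_s)-g(x)=1$ on $\{x_s=0\}$. So $(1+g-g\circ\Gamma_s)/2\in\mathcal H_s$, and $\omega\leq\mcE(g)\leq k\sum_{i\in A}\mcE(f\circ\Psi_i)$. Summing over the $2k^{d-2}$ rows gives $r\mcE(f)\geq2k^{d-3}\omega$. Take the infimum over $f$.\vspace{0.1cm}

\emph{Step 2. There is $U:K\to\square$, with components in $\mcF\cap C(K)$, that is the identity on $\partial\square$.}

Fix $h^s\in\mathcal H^*_s$ for each $s$. Define $y^s_m$ and $\chi_m$ for all $m$ as in Lemma \ref{lemma42}, with $h^t\circ\Psi_w^{-1}$ on $K_w$ in place of $h^t_{n-m}$. By the symmetry of $h^t$, the function $y_m^s$ is continuous on $\bigcup_{w\in\partial W_m}K_w$, and $\chi_m$ is continuous on $K$. So the $m$-th term of \eqref{eqn43} is continuous, and it lies in $\mcF$ by self-similarity. It is bounded by $k^{1-m}$, and its energy is $\lesssim r^{-m}k^{(d-1)m}k^{-2m}\leq2^{-m}$. The infinite series \eqref{eqn43} thus converges uniformly and in $\mcF$. Its sum equals $x_s$ on $\partial\square$. Truncate to $[0,1]$.\vspace{0.1cm}

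\emph{Step 3.} Suppose that \textbf{(C$_{d-3}$)} fails. Let $K'$ be the union of the $1$-cells in one component, and let $S$ be its intersection with the other $1$-cells. Then $S$ is a finite union of boxes of dimension at most $d-3$. Define $g_l(\Psi_wx)=\zeta_{S,l}(\Psi_wU(x))$ for $w\in W_l$. By Step 2, $g_l$ is continuous. It equals $1$ on $S$. By self-similarity, the contraction property and \textbf{(A3)}, $g_l\in\mcF$ and $\mcE(g_l)\lesssim r^{-l}k^{(d-3)l}\leq2^{-l}$. The continuous function $(1-g_l)1_{K'}$ therefore lies in $\mcF$ and has energy at most $\mcE(g_l)$. It tends to $1_{K'}$ in $L^2$, which contradicts \eqref{eqn61}.
\end{proof}

\begin{proposition}\label{prop62}
If $(\mcE,\mcF)$ satisfies \eqref{HK} for some $\beta$, then \textbf{(L$_{d-3}$)} holds.
\end{proposition}
\begin{proof}
We have \textbf{PI$(\beta)$} and \textbf{Cap$(\beta)$}. Put $r=k^{d_H-\beta}$. Apply \textbf{PI$(\beta)$} to balls of radius $\asymp k^{-n}$ around the $n$-cells. By bounded overlap we get, for the full graph,
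\begin{equation}\label{eqn62}
\mcD_n(P_nf)\lesssim r^n\mcE(f).
\end{equation}
Take $f$ equal to $0$ near one face and to $1$ near the opposite face. Then $\mcC_n\lesssim r^n$, so $r\geq2k^{d-3}$ by \eqref{eqn31}.

Suppose that \textbf{(L$_{d-3}$)} fails at $x$. The $1$-cells containing $x$ split into two classes, with unions $K'$ and $K''$, such that $S=K'\cap K''$ has dimension at most $d-3$. Cover $S$ by at most $Ck^{(d-3)l}$ balls of radius $k^{-l}$ centered in $S$. Let $g_l$ be the maximum of the corresponding functions from \textbf{Cap$(\beta)$}. Then $\mcE(g_l)\lesssim2^{-l}$.

Let $\psi\in\mcF\cap C(K)$ equal $1$ near $x$ and be supported in $K'\cup K''$. The support of $\psi(1-g_l)$ meets $K'$ and $K''$ in disjoint compact sets. By regularity, $f_l=\psi(1-g_l)1_{K'}\in\mcF$. By locality, $\mu_{\langle f_l\rangle}\leq\mu_{\langle g_l\rangle}$ on a fixed neighborhood of $x$. Apply \textbf{PI$(\beta)$} to $f_l$ on a small ball about $x$, and let $l\to\infty$. We find that $1_{K'}$ is a.e.\ constant on that ball, which is false.
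\end{proof}

\noindent\textbf{Remark.} Both conditions can fail. Let $d=3$, label the grid cubes by $\{0,\dots,k-1\}^3$, and keep all boundary cubes. For $k=5$, add $\{1,3\}^3$ and $(2,2,2)$. The union is connected, but \textbf{(C$_0$)} fails. For $k=7$, add $\{2,3,4\}^3$, $\{1,5\}^3$ and the six images of $(1,3,3)$ under the symmetries of the cube. Now \textbf{(C$_0$)} holds, but \textbf{(L$_0$)} fails at $(\frac27,\frac27,\frac27)$.

\section{Carpets with fewer symmetries}\label{sec7}
Here $d=p=2$ and we use the full graph. The idea for Theorem \ref{thm3} is to build a thick periodic network that does not connect along a single row of cells. The network then conducts at one exponential rate, and the boundary of the square at another.

\begin{lemma}\label{lemma71}
Let $G$ be a proper subgroup of the symmetry group of the square. There is $A\geq1$ such that for every large $k$ there is a $G$-invariant carpet on the grid, as in Theorem \ref{thm3}, with the following properties.

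(a). The pattern contains a $3\times3$ block of squares.

(b). There are disjoint $1$-cells $K_i,K_{i'}$ such that $\mcD_{n+1}(f)\gtrsim A^{-n}$ whenever $f=0$ on $i\cdot W_n$ and $f=1$ on $i'\cdot W_n$.

(c). There are $f_n\in l(W_{n+1})$, equal to $0$ on one fixed $1$-cell and to $1$ on another, with $\mcD_{n+1}(f_n)\lesssim(A/k)^n$.
\end{lemma}
\begin{proof}
All constants in this proof are independent of $k$. We may assume that $G$ has index two. Let $H$ be the group generated by $G$ and $\Z^2$, and let $z=(\frac12,\frac12)$. A \emph{$t$-crossing} is a curve from $\{x_t<-1\}$ to $\{x_t>1\}$.\vspace{0.1cm}

\emph{Step 1. The network.} We choose a closed $H$-invariant set $Y$ with unbounded path components. We also choose a set $V\subset\Z^2$, with a smooth curve $\eta_v\subset Y$ from $z$ to $z+v$ for each $v\in V$. Finally we choose a non-empty $\mathcal T\subset\{1,2\}$, with a polygonal $t$-crossing $\xi_t$ disjoint from $Y$ for each $t\in\mathcal T$. The curve $\xi_t$ is to meet the lines $\{x_u\in\Z\}$ only for $u\in\mathcal T$, transversally, and away from $\Z^2$ and from its own vertices.

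If $G=\langle\Gamma_1,\Gamma_2\rangle$, take $Y=\{x_2\in\Z+\frac12\}$, $V=\{e_1\}$, $\mathcal T=\{1\}$, and $\xi_1\subset\{x_2=\frac14\}$.

If $G$ is generated by the diagonal reflections, take $Y=\{x_1-x_2\in\Z\}$, $V=\{e_1+e_2\}$, $\mathcal T=\{1,2\}$, and $\xi_t\subset\{x_1-x_2=\frac12\}$.

If $G$ is the rotation group, take two points $y_\pm\in(-\frac12,\frac12)^2$ with trivial stabilizers and different $H$-orbits. Join $y_-$ to a point of $\{x_2<-1\}$ by a path that avoids the rotation centers and $Hy_+$. Cover the path by small discs, each having pairwise disjoint $H$-images that miss $y_+$. Push $y_-$ along the path by diffeomorphisms supported in these discs, repeated $H$-equivariantly. In the same way, push $y_+$ into $\{x_2>1\}$ while fixing the new $y_-$. We obtain a diffeomorphism $\Phi$ that commutes with $H$ and fixes $z$. Take
\[Y=\Phi\big(\{x_1\in\Z+\tfrac12\}\cup\{x_2\in\Z+\tfrac12\}\big),\qquad V=\{e_1,e_2\},\qquad\mathcal T=\{1,2\}.\]
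The connected open set $\Phi((-\frac12,\frac12)^2)$ misses $Y$ and contains a generic polygonal $2$-crossing $\xi_2$. Rotating $\xi_2$ about the origin gives $\xi_1$.

In all three cases there is a path from $0$ to $v$ in $k^{-1}\Z^2$, with at most $Ck$ steps taken from $\pm k^{-1}V$, that stays within $C/k$ of $\eta_v-z$.\vspace{0.1cm}

\emph{Step 2. The carpet.} Fix a small $\varepsilon>0$ such that $\dist(\xi_t,Y)>3\varepsilon$. We also require that the discs of radius $\varepsilon$, centered where $\xi_t$ meets an integer line, are disjoint, meet $\xi_t$ in a diameter, and are at distance at least $\varepsilon$ from the other integer lines. Fix $R$ such that $B(0,R)$ and $B(z,R)$ contain the $3$-neighborhoods of all the curves $\eta_v,\xi_t$.

Keep those squares of the $1/k$-grid of $\square$ that meet $\partial\square$ or the open $\varepsilon$-neighborhood of $Y$. The pattern is $G$-invariant. It is connected, because the components of that neighborhood are unbounded. For large $k$ it satisfies (a) and $N<k^2$. Let $\mcW_n$ be the graph of all integer translates of the $n$-squares. Then $\mcW_{n+1}\subset k^{-1}\mcW_n$, with equality inside the kept squares.\vspace{0.1cm}

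\emph{Step 3. Proof of (b).} Let $Z=\{i:|\Psi_iz-z|<\varepsilon/2\}$, so that $\#Z\asymp k^2$. We claim that for $v\in V$ and $f\in l(\mcW_n)$,
\begin{equation}\label{eqn71}
\Big|\mean_{w\in Z^n}\big(f(\square_w+v)-f(\square_w)\big)\Big|^2\leq A^n\mcD(f;B(z,R)),
\end{equation}
where the last factor is the energy on the squares inside $B(z,R)$. For $n=0$ this is clear.

To pass from $n$ to $n+1$, move each $\square_i$, $i\in Z$, along the lattice path of Step 1. For large $k$, all grid squares within $(R+2)/k$ of a visited square are kept. So the rescaled inequality \eqref{eqn71} applies to each step. By the Cauchy--Schwarz inequality, the left side for $n+1$ is at most $CkA^n/\#Z$ times a sum of energies over balls of radius $R/k$, one for each $i$ and each step. Each edge is counted at most $Ck$ times. This proves \eqref{eqn71} if $A$ is large. Now take $\square_i\ni z$ and $\square_{i'}=\square_i+2v/k$, and apply the rescaled \eqref{eqn71} twice. This gives (b).\vspace{0.1cm}

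\emph{Step 4. Proof of (c).} We construct random $t$-crossings $\gamma_{t,n}\subset B(0,R)$, $t\in\mathcal T$, such that
\[X_n:=\max_{t\in\mathcal T}\sum_{Q\in\mcW_n}\PP(\gamma_{t,n}\text{ meets }Q)^2\lesssim(A/k)^n.\]
Let $\gamma_{t,0}=\xi_t$. For large $k$, $\xi_t$ meets the squares of $\mcW_1$ only in the discs of Step 2. In a disc centered at $y$ with $y_u\in\Z$, these squares form the wall $\{|x_u-y_u|\leq1/k\}$. Choose $y'$ uniformly among the $\asymp k$ points of $k^{-1}\Z^2$ on the line $\{x_u=y_u\}$ within $\varepsilon/2$ of $y$. Let $\gamma_{u,n}$ be independent of $y'$. The ends of the curve $y'+k^{-1}\gamma_{u,n}$ lie on opposite sides of the wall. Join them by segments, which miss the wall, to the points where $\xi_t$ enters and leaves the disc. Making this replacement in every disc defines $\gamma_{t,n+1}$.

A square of $\mcW_{n+1}$ can be met for only boundedly many $y'$. Hence $X_{n+1}\lesssim k^{-2}\cdot kX_n$, which gives the bound after enlarging $A$.

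Finally, translate one of the discs by an integer vector so that its center $y$ lies on $\partial\square$. Place two copies of $k^{-1}\gamma_{u,n}$ across the wall, at fixed points of $k^{-1}\Z^2$ about $\varepsilon/2$ from $y$ on either side. Close them up to a loop by one segment on each side of the wall. The loop winds once around the $1$-square of the pattern at $y$, and does not wind around the corner squares of $\square$. For $w\in W_{n+1}$, let $f_n(w)$ be the probability that the loop misses $\square_w$ and has non-zero winding number around it. Two touching squares that are both missed have the same winding number. So $|f_n(w)-f_n(w')|$ is at most the probability that the loop meets $\square_w$ or $\square_{w'}$. Thus $\mcD_{n+1}(f_n)\lesssim X_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take the carpet of Lemma \ref{lemma71} with $k>A^2$. Constants may now depend on $k$. Suppose that $(\mcE,\mcF)$ satisfies \eqref{HK}, and put $r=k^{d_H-\beta}$; or suppose that it is self-similar with factor $r$ and has a spectral gap. In the first case \textbf{PI$(\beta)$} gives a spectral gap as well.

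In both cases, for $w\in W_n$ there is $\psi_w\in\mcF\cap C(K)$, with values in $[0,1]$, that equals $1$ on $K_w$, vanishes at distance $k^{-n}/4$ or more from $\square_w$, and has $\mcE(\psi_w)\lesssim r^{-n}$. In the first case this follows from \textbf{Cap$(\beta)$}. In the second, regularity provides such a function for the central cell of the $3\times3$ block. Its rescaled translates, restricted to $K$, lie in $\mcF$ by self-similarity.

Let $u_n=\sum_wf_n(w)\psi_w/\sum_w\psi_w$, with sums over $W_{n+1}$. Near $K_w$, the function $u_n-f_n(w)$ involves only the differences $f_n(w')-f_n(w)$ with $w'\sim w$. By locality and the chain rule,
\[\mcE(u_n)\lesssim r^{-n}\mcD_{n+1}(f_n)\lesssim(A/(kr))^n.\]
The variance of $u_n$ is bounded below. So the spectral gap forces $r\leq A/k<1$.

Next, \eqref{eqn62} holds for $f\in\mcF\cap C(K)$. In the first case it follows from \textbf{PI$(\beta)$} as before. In the second, apply the spectral gap to $f\circ\Psi_w$ and use $\mcE(f\circ\Psi_w)\leq r^{|w|}\mcE(f)$. Since $r<1$, summing over levels gives $\sup|f-P_0f|^2\lesssim\mcE(f)$. Apply this on two touching cells, compare at a common point, and sum over edges to get \eqref{eqn62}.

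Now take $f\in\mcF\cap C(K)$ equal to $0$ on $K_i$ and to $1$ on $K_{i'}$. By Lemma \ref{lemma71} (b) and \eqref{eqn62}, $A^{-n}\lesssim r^n$. Hence $1/A\leq r\leq A/k$, which contradicts $k>A^2$.
\end{proof}

\end{document}
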